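\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\MF}{{\mathcal F}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}

\title[On packing spheres into arbitrary convex containers]{On packing spheres into arbitrary convex containers\\(the size of the error in Kepler's assertion)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"urmann proved that large optimal sphere packings in a smooth convex container cannot have a simple structure. We remove the smoothness assumption and determine the order of the loss. If the convex body $C\subset\R^d$ is not a polytope, then packings with a bounded number of short difference vectors, such as lattice packings and close packings, miss the optimum in $\lambda C$ by at least $c\lambda^{d-1}$ spheres for all large $\lambda$. This order is best possible for $d=2,3,8,24$, and polytopes cannot be included. Nevertheless, Kepler's assertion that close packings fill a container best fails for \emph{every} convex body in $\R^3$, by the order of $r^{-2}$ spheres for arbitrarily small radii $r$. We also disprove Sch\"urmann's conjecture on polytopes bounded by hexagonal layers, for all but six shapes.
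\end{abstract}

\maketitle

\noindent Mathematics Subject Classification: 52C17; 05B40

\section{Introduction}

Is a crystal the best way to fill a large vessel with equal spheres? {\sc Kepler} \cite{kepler} claimed in 1611 that no arrangement gets more spheres ``in idem vas'', into the same container, than the close packing does. Sch\"urmann \cite{s06} refuted this for smooth convex containers. We show that the claim fails for every convex container, and we find the order of magnitude of the error (Section \ref{sec:kepler}, Corollary \ref{cor:kepler}).

Throughout, $d\ge2$ and $B$ is the closed unit ball of $\R^d$. A set $X\subset\R^d$ is a \emph{packing set} if its points have mutual distances at least $1$. For a convex body $C$, let $n(C)$ be the largest cardinality of a packing set with $X+\frac12B\subset C$, and put
\[
\lambda(C,n)=\min\{\lambda>0: n(\lambda C)\ge n\}.
\]
A packing set $X$ \emph{attains} $\lambda=\lambda(C,n)$ if $|X|=n$ and $X+\frac12B\subset\lambda C$. If only packing sets from a family $\MF$ are allowed, we write $n_\MF(C)$ and $\lambda_\MF(C,n)$, the latter being an infimum.

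\begin{problem}
Given $C$ and a family $\MF$ of structured packing sets, find the order of $n(\lambda C)-n_\MF(\lambda C)$ and of $\lambda_\MF(C,n)-\lambda(C,n)$ for large $\lambda$ and $n$.
\end{problem}

After planar results in \cite{s02}, it was shown in \cite{s06} that lattice packings, and more generally families of limited complexity, do not attain $\lambda(C,n)$ if $C$ is smooth and $n$ is large. That theorem gives no estimate for either difference, and we know of no later extension of it. Some restriction on $C$ is needed, since Oler \cite{oler} proved that triangular pieces of the hexagonal packing are optimal in an equilateral triangle. For the cube, Tatarevic \cite{tat} showed that the cubic close packing can be compressed once two spheres are removed. Closest to our method is the theorem of G., K.\ and W.~Kuperberg \cite{kkk}: if the hexagonal or the fcc packing is pulled apart along a line or plane, however slightly, then a finite rearrangement makes room for more spheres.

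By a \emph{lattice packing set} we mean a subset of a translate of a lattice with minimum distance at least $1$. For these sets our main result reads as follows.

\begin{theorem}\label{thm:lattice}
Let $C\subset\R^d$ be a convex body which is not a polytope, and let $\MF$ be the family of lattice packing sets. There is a $c>0$ such that, for all large $\lambda$ and $n$,
\[
n(\lambda C)-n_\MF(\lambda C)\ge c\lambda^{d-1}
\qquad\text{and}\qquad
\lambda_\MF(C,n)-\lambda(C,n)\ge c.
\]
For $d=2,3,8,24$ both bounds are sharp up to the value of $c$.
\end{theorem}

\section{Packing families with few short differences}

The proof uses very little of the lattice structure.

\begin{definition}
Let $0\le\gamma\le1$. Two points $x\ne y$ of a packing set $X$ are \emph{$\gamma$-neighbors} if $|x-y|\le1+\gamma$. Let $W_\gamma(X)$ be the set of differences of $\gamma$-neighbors, and let $\MF(\gamma,N)$ be the family of packing sets with $|W_\gamma(X)|\le N$.
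\end{definition}

The $N$ vectors may vary from one packing to another. Every packing set contained in $m$ translates of a packing lattice belongs to $\MF(1,5^dm^2)$. Next, let $\Gamma\subset\R^d$ be a fixed lattice, possibly with minimum distance less than $1$. The family $\MF_\Gamma$ of packing sets isometric to subsets of $\Gamma$ is contained in $\MF(1,|\Gamma\cap2B|)$. For a suitable $\Gamma$ it contains all close packings of $\R^3$, periodic or not.

\begin{theorem}\label{thm:main}
Let $C\subset\R^d$ be a convex body which is not a polytope, and let $\MF=\MF(\gamma,N)$ with $\gamma>0$. There is a $c>0$ such that, for all large $\lambda$,
\begin{equation}\label{eq:main}
n\big((\lambda-c)C\big)\ \ge\ n_\MF(\lambda C)+c\lambda^{d-1}.
\end{equation}
\end{theorem}

For $\gamma=0$ no such estimate holds, because a slight dilation destroys all contacts. A qualitative statement survives, however. Its proof also applies to the \emph{lc-families} of \cite{s06}, which are defined by two conditions.
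\begin{enumerate}
\item[(L1)] After an isometry is applied to each $X\in\MF$, the union of the sets $X-X$ has finitely many accumulation points in each bounded set.
\item[(L2)] For some $\varrho>0$ and all $x\in X\in\MF$, an affine subspace spanned by $0$-neighbors of $x$ which misses $x$ has distance more than $\varrho$ from $x$.
\end{enumerate}
A boundary point of $C$ is \emph{regular} if it has only one outer unit normal, which we then call a \emph{regular normal} of $C$.

\begin{theorem}\label{thm:qual}
In each of the following cases, $\lambda(C,n)$ is attained in $\MF$ for only finitely many $n$:
\begin{enumerate}
\item[(i)] $C$ is not a polytope and $\MF=\MF(0,N)$;
\item[(ii)] $C$ has uncountably many regular normals and $\MF$ is an lc-family.
\end{enumerate}
\end{theorem}

Part (i) says that the number of contact directions in optimal packings tends to infinity. Part (ii) contains the main theorem of \cite{s06} and also covers, for instance, circular cylinders and cones.

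Section \ref{sec:proofs} contains the proofs. Polytopes are treated in Section \ref{sec:ext}, and dimension $3$ in Section \ref{sec:kepler}.

\section{Proofs}\label{sec:proofs}

{\bf Idea.}
We move blocks of spheres one after another, by rapidly decreasing amounts (step I). If there are few short differences, all spheres near the wall can be moved inwards, unless the wall is parallel to one of finitely many hyperplanes (step II). This opens a narrow gap. A number of block moves independent of the scale suffices to loosen a large ball (step III). With such moves we widen part of the gap until a further sphere fits (step IV). Finally we do this at about $\lambda^{d-1}$ places and spend part of the gain on shrinking the container (step V).

Freeing spheres successively is the method of \cite{s02,s06}, and the cones in step III are a large-scale version of the access cones of \cite{s06}. The idea of widening a gap repeatedly on smaller and smaller regions comes from \cite{kkk}, where explicit blocks of the hexagonal and fcc lattices are used.

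We assume $aB\subset C\subset bB$ with $a,b>0$. The centers of spheres in $\lambda C$ range over
\[
K_\lambda=\{x: x+\tfrac12B\subset\lambda C\},
\]
and $\frac12a\lambda B\subset K_\lambda\subset b\lambda B$ for $\lambda\ge1/a$. We use two standard facts.

\begin{enumerate}
\item[(R1)] Almost every point of $\bd C$ is regular \cite[Section 2.2]{schneider}. If the normals at a dense set of regular points take finitely many values, then $C$ is a polytope.
\item[(R2)] Let $p$ be regular with normal $v$. Put $o_\lambda=\lambda p-\frac12v$ and $H=\{x:\langle x,v\rangle\le0\}$. Then $K_\lambda-o_\lambda$ lies in $H$ and contains any given compact subset of $\interior H$ once $\lambda$ is large.
\end{enumerate}
For the second part of (R1), let $x\notin C$. The segments from $x$ to $\interior C$ cross $\bd C$ in a relatively open set, and the supporting halfspace at any point of this set excludes $x$. Fact (R2) holds because $H$ is the tangent cone of $C$ at $p$.

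\medskip

{\bf I.}
A displacement of finitely many points of a packing set is \emph{safe} if any two points displaced by different vectors end at distance greater than $1$. Here unmoved points are displaced by $0$. The result is again a packing set. A composition of safe displacements is safe, as one sees from the last step in which two given points move differently.

\begin{proposition}\label{prop:blocks}
Let $0<\gamma\le1$, $0<\tau_1\le\gamma/3$ and $\tau_{i+1}=\tau_i^2/10$. Let $A_1,\dots,A_k$ be disjoint finite subsets of a packing set $X$, and let $e_1,\dots,e_k$ be unit vectors. Suppose that
\[
\langle y-x,e_i\rangle\le\tau_k/4
\]
whenever $x\in A_i$ and $y\in X\setminus(A_1\cup\dots\cup A_i)$ are $\gamma$-neighbors. Then translating each $A_i$ by $\tau_ie_i$ is safe. Points displaced by different vectors even end at distance greater than $1+\tau_{k+1}$.
\end{proposition}

\begin{proof}
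Points which are not $\gamma$-neighbors end at distance more than $1+\gamma-2\tau_1\ge1+\tau_1$. For $x,y$ as in the statement,
\[
|y-x-\tau_ie_i|^2\ge1+\tau_i^2/2>(1+2\tau_{i+1})^2,
\]
and $y$ moves by at most $\tau_{i+1}$.
\end{proof}

\medskip

{\bf II.}
In this step $\gamma\in[0,1]$ is fixed, and ``neighbor'' means $\gamma$-neighbor. Paths and connectedness refer to this relation. Let $K$ be a closed convex set. A point $x$ of a packing set $Z$ is \emph{movable} (in $Z$, with respect to $K$) if some $z\in\interior K$, $z\ne x$, satisfies
\begin{equation}\label{eq:mov}
\langle y-x,z-x\rangle\le0\quad\text{for all neighbors $y\in Z$ of $x$.}
\end{equation}
We then say that $x$ is movable in the direction of $z-x$. If $x\in\interior K$, any $z\ne x$ satisfying \eqref{eq:mov} shows that $x$ is movable. Deleting other points preserves movability.

A compact convex set $P\ni0$ is a \emph{probe} for $X$ if the following holds for every translate $P'$ of $P$ and every $Z\subset X\setminus P'$: if $x$ is a point of $Z$ nearest to $P'$, then some $z\in P'$ satisfies \eqref{eq:mov}. A probe for $X$ is also a probe for its subsets. Part (ii) below refines \cite[Proposition 3]{s06}. The zonotope in part (i) resembles the droplets used in bootstrap percolation \cite{bsu}.

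\begin{proposition}\label{prop:probe}
\begin{enumerate}
\item[(i)] If $W\supset W_\gamma(X)$ is finite, then $\sum_{w\in W}[0,w]$ is a probe for $X$.
\item[(ii)] If $\gamma=0$ and $X$ satisfies {\rm(L2)}, then $\frac1{2\varrho}B$ is a probe for $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P'=t+P$, and let $Z$ and $x$ be as in the definition.

(i) Let $z=t+\sum\alpha_ww$, with $0\le\alpha_w\le1$, be the point of $P'$ nearest to $x$. Suppose a neighbor $y=x+w\in Z$ has $\langle w,z-x\rangle>0$. Then $|z-\varepsilon w-x|<|z-x|$ for small $\varepsilon>0$, so $\alpha_w=0$. Hence $z+(1-\varepsilon)w\in P'$. This point has distance $|z-\varepsilon w-x|$ from $y$, so $y$ is nearer to $P'$ than $x$ is, a contradiction.

(ii) Put $u=t-x$. For each neighbor $x+w\in Z$ we have $|u-w|\ge|u|$, that is, $\langle u,w\rangle\le\frac12$. Let $q$ be the point nearest to $u$ in the convex cone generated by these $w$. Then $\langle u-q,w\rangle\le0$ for all of them, so $z=t-q$ satisfies \eqref{eq:mov}. If $q\ne0$, write $q=\sum\alpha_iw_i$ with $\alpha_i>0$ and linearly independent generators $w_i$. By (L2), $|q|\ge\varrho\sum\alpha_i$. Hence
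\[
|q|^2=\langle u,q\rangle\le\tfrac12\sum\alpha_i\le|q|/(2\varrho),
\]
and $z\in P'$.
\end{proof}

The next proposition says that where nothing is movable, contacts with the wall lie close together and are joined by short paths.

\begin{proposition}\label{prop:wall}
Let $r\ge R+1$, and let every point of $\bd K$ be within distance $r$ of the center of a ball of radius $R+1$ contained in $K$. Let $Z\subset K+\frac12B$ be a packing set with a probe $P\subset RB$. Let $x_*\in Z$ and $s>0$, and suppose that no point of $Z$ within distance $D=2s+10r$ of $x_*$ is movable.

Then for every $p\in\bd K$ with $|p-x_*|\le s$ there is an $x\in Z\setminus\interior K$ with $|x-p|\le5r$ which is joined to $x_*$ by a path in $Z$ of at most $(2D+5)^d$ steps.
\end{proposition}

\begin{proof}
Replace $Z$ by the component of $x_*$ in $Z\cap(x_*+(D+2)B)$. By comparison of volumes it has at most $(2D+5)^d$ points. Its points within distance $D$ of $x_*$ have kept all their neighbors, so they are still not movable.

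Choose $t$ with $|t-p|\le r$ and $t+(R+1)B\subset K$. If $Z$ missed $t+P\subset\interior K$, a point of $Z$ nearest to $t+P$ would be movable. But its distance from $t$ is at most $|x_*-t|+R$, so its distance from $x_*$ is at most $2(s+r)+R\le D$. Therefore some $y\in Z$ lies in $t+P$, and $|y-p|\le r+R$.

Now let $t'=p+(R+1)v$, where $v$ is an outer unit normal of $K$ at $p$. Then $t'+P$ misses $Z$. A point $x\in Z$ nearest to $t'+P$ has $|x-t'|\le|y-t'|+R$, hence $|x-p|\le r+4R+2\le5r$. So $x$ is not movable. Since \eqref{eq:mov} holds for some $z\ne x$, it follows that $x\notin\interior K$.
\end{proof}

We apply this at the vertices of a large simplex. Given a unit vector $v$, let $f_0=0$ and let $f_1,\dots,f_{d-1}$ be an orthonormal basis of $v^\perp$. Points $x_0,\dots,x_{d-1}$ form a \emph{frame at $o$} if
\[
|x_i-o-12dr f_i|\le6r\qquad(i=0,\dots,d-1).
\]
The vectors $x_i-x_0$, $i\ge1$, are then linearly independent, since they are within $12r$ of the vectors $12drf_i$.

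\begin{proposition}\label{prop:frame}
Let $\gamma=0$, $R\ge0$ and $r=2b(R+1)/a$.
\begin{enumerate}
\item[(i)] If every nonempty subset of a packing set $X\subset K_\lambda$ has a movable point, then $\lambda(C,|X|)<\lambda$. So a set attaining $\lambda(C,n)$ has a nonempty connected subset $Z$ without movable points.
\item[(ii)] There is an $M=M(d,r)$ with the following property. Let $p\in\bd C$ be regular, and let $n$ be large in terms of $C,R,p$. If $X$ attains $\lambda=\lambda(C,n)$ and has a probe in $RB$, then each such $Z$ contains a frame $x_0,\dots,x_{d-1}\in\bd K_\lambda$ at $o_\lambda$ for which every $x_i-x_0$ is a sum of at most $M$ elements of $W_0(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Delete movable points one at a time until $X$ is exhausted. Apply Proposition \ref{prop:blocks} to these singletons and their directions, with a positive $\gamma$ so small that no new neighbors appear. For small $\tau_1$ the result lies in $\interior K_\lambda$, hence in some $K_{\lambda'}$ with $\lambda'<\lambda$. For the second claim, take a component of a nonempty subset without movable points.

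(ii) For large $\lambda$ the set $K_\lambda$ satisfies the hypothesis of Proposition \ref{prop:wall}: contract the ball $\frac12a\lambda B$ towards the given boundary point. By (R2) there are $p_i\in\bd K_\lambda$ within distance $r$ of $o_\lambda+12drf_i$. Proposition \ref{prop:wall}, with any $x_*\in Z$ and a sufficiently large $s$, gives $x_0$ near $p_0$. Applied again with $x_*=x_0$ and $s=12dr+7r$, it gives the other $x_i$.
\end{proof}

\medskip

{\bf III.}
Moving points singly yields displacements which tend to $0$ as the region grows. The following blocks avoid this, because their number does not depend on the scale $L$.

\begin{proposition}\label{prop:cones}
Let $W\subset2B\setminus\{0\}$ be finite, $0<\alpha<1$ and $t>1$. There are open convex sets $U_1,\dots,U_k\subset2tB\setminus\{0\}$, unit vectors $e_1,\dots,e_k$ and an $L_0\ge1$ such that:
\begin{enumerate}
\item[(i)] $tB\subset B\cup U_1\cup\dots\cup U_k$;
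\item[(ii)] $\big|e_i+x/|x|\big|\le\alpha$ for all $x\in U_i$;
\item[(iii)] if $L\ge L_0$ and $x\in LU_i\setminus L(B\cup U_1\cup\dots\cup U_{i-1})$, then $x+w'\in LU_i$ for every $w'$ within distance $1/L_0$ of some $w\in W$ with $\langle w,e_i\rangle>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a unit vector $e$ choose $\beta\in(0,1)$ such that the open convex cone $T=\{z:\langle z,e\rangle>\beta|z|\}$ contains all $w\in W$ with $\langle w,e\rangle>0$. For $h>0$ the truncated cone
\[
U(e)=\{-(1+h)e+z:\ z\in T,\ \langle z,e\rangle<3h\}
\]
is an open neighborhood of $-e$. Take $h<\frac12$ so small that $U(e)\subset2B\setminus\{0\}$, that (ii) holds on $U(e)$, and that $(1-h)^2+9h^2/\beta^2<1$. By the last condition, points of $U(e)\setminus B$ have $\langle z,e\rangle<2h$. Such points therefore stay in $U(e)$ when a vector of $T$ of length at most $h$ is added.

Finitely many sets $U(e)$ cover the unit sphere, and hence they cover $qB\setminus B$ for some $q>1$. List these sets, and then their dilates by $q,q^2,\dots,q^l$, where $q^l<t\le q^{l+1}$. Each dilate keeps its vector $e$. Then (i) and (ii) hold. If $U_i=q^mU(e)$, a point $x$ as in (iii) lies outside $Lq^mB$. For large $L_0$ the vector $w'/(Lq^m)$ lies in $T$ and has length at most $h$. This proves (iii).
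\end{proof}

\medskip

{\bf IV.}
Let $H=\{x:\langle x,v\rangle\le0\}$ with $|v|=1$, and call $-\langle x,v\rangle$ the \emph{depth} of $x$. A \emph{rearrangement} of a packing set $X\subset H$ is the result of a safe displacement in which all moved points end in $\interior H$. We call $X$ \emph{improvable} if some point of $\interior H$ has distance greater than $1$ from a rearrangement of $X$. This is a variant of the failure of complete saturation studied in \cite{kkk}.

\begin{proposition}\label{prop:half}
Let $W\subset2B\setminus\{0\}$ be finite and $0<\gamma\le1$. Let $X\subset H$ be a packing set with $W_\gamma(X)\subset W$ which is not improvable. Then $\dist(X,\bd H)=0$, and $v^\perp$ is spanned by sums of at most $M'$ elements of $W$, where $M'$ depends only on $d$ and $|W|$.
\end{proposition}

\begin{proof}
Put $R=2|W|$, $r=R+1$, $s=12dr+1$, $D=2s+10r$ and $M'=2(2D+5)^d$. We assume that one of the two conclusions fails and show that $X$ is improvable. For $g>0$ and $0<\gamma'\le\gamma$ consider the statement

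\smallskip
\noindent $G(g)$: \emph{for every $\ell>0$ there are a rearrangement $X'$ of $X$ and a $p\in\bd H$ such that all points of $Y=X'\cap(p+\ell B)$ have depth at least $g$, and $W_{\gamma'}(Y)\subset W$.}
\smallskip

\emph{Opening a gap.} We claim that $G(\varepsilon)$ holds for some $\varepsilon,\gamma'>0$. This is trivial if $\dist(X,\bd H)>0$. So suppose that $v^\perp$ is not spanned as asserted. Choose $\sigma\in(0,\frac12]$ smaller than all nonzero values $|\langle u,v\rangle|$, where $u$ is a sum of at most $M'$ elements of $W$. Let $K=H-\sigma v$, and call a point of $X$ \emph{shallow} if its depth is at most $\sigma$. Movability refers to $K$ and to $\gamma$-neighbors.

If $Z\subset X$ contains a shallow point $x_*$, then $Z$ has a movable point within distance $D$ of $x_*$. Otherwise Propositions \ref{prop:probe}(i) and \ref{prop:wall} would give a frame of shallow points at the projection of $x_*$ onto $\bd K$, whose differences are sums of at most $M'$ elements of $W$. By the choice of $\sigma$ these differences would lie in $v^\perp$, and so they would span it.

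The directions in which a point is movable depend only on the subset of $W$ leading to its neighbors and on whether it is shallow. Hence there is a finite set $E$ of unit vectors such that every movable point of every $Z\subset X$ is movable in a direction $e\in E$. For shallow points, $\langle e,v\rangle<0$.

Let $e_1,\dots,e_k$ run $M'$ times through $E$. Given $\ell$, let $A_i$ consist of those points of $X\setminus(A_1\cup\dots\cup A_{i-1})$ which lie in $(\ell+1+D)B$ and are movable in that set in direction $e_i$. As long as a shallow point $x_*\in(\ell+1)B$ remains, each run through $E$ removes a point within distance $D$ of $x_*$. There are fewer than $M'$ such points, so $x_*$ lies in some $A_i$.

Apply Proposition \ref{prop:blocks} with $\tau_1=\min\{\sigma/2,\gamma/3\}$. Points which are not shallow keep depth at least $\sigma/2$. Shallow points never move outwards, and those in $(\ell+1)B$ gain a depth of at least $\tau_k\min\{-\langle e,v\rangle: e\in E,\ \langle e,v\rangle<0\}$. Since $k$ does not depend on $\ell$, the claim follows with $p=0$ and $\gamma'=\tau_{k+1}$.

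\smallskip
\emph{Widening the gap.} Fix these $\varepsilon$ and $\gamma'$. We find a $\varphi>0$ such that $G(g)$ implies $G(g+\varphi)$ for every $g\ge\varepsilon$.

We use Proposition \ref{prop:cones} twice, with $\alpha=1/22$. First take $t=4$ and translate the sets by $v$. They lie in $9B$, and together with $v+B$ they cover $v+4B$. Then take $t=12$ and translate the sets by $-\theta v$, where $1\le\theta\le2$. They lie in $26B$, and their central ball $-\theta v+B$ lies in $v+4B$. By Fubini's theorem we can choose $\theta$ so that their boundaries meet $\bd H$ in a set of $(d-1)$-dimensional measure zero. Now let $U_1,\dots,U_k$ and $e_1,\dots,e_k$ denote the first list followed by the second.

Pick $q\in\bd H$ with $9<|q|<10$ on none of these boundaries. The first set $U_m$ containing $q$ belongs to the second list, and for some $\eta>0$
\[
q+2\eta B\subset U_m\setminus(U_1\cup\dots\cup U_{m-1}).
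\]
Moreover $-\langle e_m,v\rangle\ge\theta/|q+\theta v|-\alpha\ge1/22$.

Let $L$ be large, take $X'$ and $Y$ from $G(g)$ with $\ell=27L$, and move the origin to $p$. Put
\[
A_i=(Y\cap LU_i)\setminus(A_1\cup\dots\cup A_{i-1}).
\]
The ball $L(v+B)$ contains no point of $Y$. All points of $Y$ in $L(-\theta v+B)$ belong to blocks of the first list. So Proposition \ref{prop:cones}(iii) applies to every $x\in A_i$. Each $\gamma'$-neighbor $y\in X'$ of $x$ lies in $Y$, and therefore $\langle y-x,e_i\rangle>0$ implies $y\in A_1\cup\dots\cup A_i$.

Proposition \ref{prop:blocks}, with $\gamma'$ and $\tau_1=\min\{\varepsilon/2,\gamma'/3\}$, now gives a new rearrangement of $X$. Its points in the ball $Lq+\eta LB$ all come from the single block $A_m$. They form a translate of a subset of $Y$, and they have depth at least $g+\tau_k/22$. As $L$ is arbitrarily large, $G(g+\varphi)$ holds with $\varphi=\tau_k/22$, which does not depend on $g$.

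\smallskip
\emph{Adding a sphere.} After finitely many steps we reach $G(3)$. With $\ell=3$, the point $p-v$ has distance at least $2$ from $X'$. So $X$ is improvable.
\end{proof}

\medskip

{\bf V.}
A sequence of packing sets $X_j\subset K_{\lambda_j}$ with $\lambda_j\to\infty$ is \emph{almost optimal} if
\[
n\big((\lambda_j-\varepsilon_j)C\big)\le|X_j|+\varepsilon_j\lambda_j^{d-1}
\]
for some positive $\varepsilon_j\to0$. Let $p\in\bd C$ be regular, with $o_\lambda$ and $H$ as in (R2). A \emph{limit at $p$} is a set $X$ to which a subsequence of $X_j-o_{\lambda_j}$ converges locally, point by point. Every subsequence yields such a limit. It is a packing set in $H$, possibly empty.

\begin{proposition}\label{prop:limit}
Let $0<\gamma\le1$, and let $W\subset2B\setminus\{0\}$ be finite. Let $(X_j)$ be almost optimal, with $W_\gamma(X_j)\subset W+o(1)B$. After passing to a subsequence, for almost every $p\in\bd C$ all limits at $p$ satisfy the conclusions of Proposition \ref{prop:half}.
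\end{proposition}

\begin{proof}
\emph{Shrinking is cheap.} Let $0<\delta\le\gamma$ and $\eta>0$. We claim that there is a $c>0$ such that, for large $j$, every packing set $Y\subset K_{\lambda_j}$ with $W_\delta(Y)\subset W_\gamma(X_j)$ satisfies
\begin{equation}\label{eq:shrink}
n\big((\lambda_j-c)C\big)\ge|Y|-\eta\lambda_j^{d-1}.
\end{equation}
Put $L=\mu\lambda_j$ and delete the points of $Y$ with $L-2\le|x|\le L$. For a small constant $\mu\le a/2$ there are at most $\eta\lambda_j^{d-1}$ of them. Take the sets of Proposition \ref{prop:cones} with $t=b/\mu$ and $\alpha=a/(2b)$. Let $A_i$ consist of the points of $Y\setminus LB$ which lie in $LU_i$ and in no earlier block, and let $\tau_1=\delta/3$.

A remaining $\delta$-neighbor $y$ of $x\in A_i$ lies outside $LB$, and $y-x=w+o(1)$ with $w\in W$. If $\langle w,e_i\rangle>0$, then $y\in A_1\cup\dots\cup A_i$. Otherwise $\langle y-x,e_i\rangle\le\tau_k/4$ for large $j$. So Proposition \ref{prop:blocks} applies. Write $x'$ for the new position of $x$.

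Let $u$ be a unit vector and $h_C(u)\in[a,b]$ the value of the support function. If $\langle x,u\rangle\ge\frac34a\lambda_j$, then $x$ lies in some $A_i$, and $\langle e_i,u\rangle\le-\frac{3a}{4b}+\alpha=-\frac a{4b}$. With $c=\tau_ka/(4b^2)$ this gives
\[
\langle x',u\rangle+\tfrac12\le(\lambda_j-c)h_C(u).
\]
If $\langle x,u\rangle<\frac34a\lambda_j$, the same inequality is clear for large $j$. This proves \eqref{eq:shrink}.

\smallskip
\emph{Improvements are rare.} Call $p\in\bd C$ \emph{$(j,\delta)$-good} if one can displace points of $X_j$ within $K_{\lambda_j}\cap(\lambda_jp+\delta^{-1}B)$ and add one new point there, such that all distances exceed $1+\delta$, except possibly those between old points displaced by the same vector. This property persists when $\delta$ decreases.

Fix $\delta\le\gamma$, and choose a maximal set of good points with mutual distances greater than $(2/\delta+2)/\lambda_j$. Let $\nu_j$ be its cardinality. The corresponding modifications can be made simultaneously. They give a packing set $Y$ with $|Y|=|X_j|+\nu_j$ and $W_\delta(Y)\subset W_\gamma(X_j)$. Since $\eta$ in \eqref{eq:shrink} is arbitrary, almost optimality forces $\nu_j=o(\lambda_j^{d-1})$. By maximality, the good points are covered by $\nu_j$ balls of radius $O(1/\lambda_j)$. By convexity, each of these meets $\bd C$ in a set of measure $O(\lambda_j^{1-d})$. So the outer measure of the set of $(j,\delta)$-good points tends to $0$.

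Choose a subsequence $(j_m)$ such that the $(j_m,1/m)$-good points have outer measure at most $2^{-m}$ for all large $m$. By the Borel--Cantelli lemma, almost every $p$ is regular and is $(j_m,1/m)$-good for only finitely many $m$.

Let $X$ be a limit of this subsequence at such a $p$, and suppose that $X$ is improvable. An improvement moves or adds finitely many points. These end in $\interior H$, and the inequalities required of their distances are strict. By (R2), the same displacement vectors, applied to the corresponding points of $X_{j_m}$, and the same new point show that $p$ is $(j_m,\delta)$-good for a fixed $\delta>0$ and infinitely many $m$. This is a contradiction. Since $W_{\gamma/2}(X)\subset W$, Proposition \ref{prop:half} applies to $X$.
\end{proof}

\medskip

{\bf Finish.}
Suppose Theorem \ref{thm:main} is false. Then \eqref{eq:main} fails for $c=1/j$ at some $\lambda_j\ge j$, which gives an almost optimal sequence in $\MF(\gamma,N)$. Along a subsequence, $W_\gamma(X_j)\subset W+o(1)B$ for a set $W$ of at most $N$ vectors with lengths in $[1,2]$. By Proposition \ref{prop:limit}, the tangent hyperplane at almost every point of $\bd C$ is parallel to one spanned by sums of at most $M'$ elements of $W$. There are finitely many of these, so $C$ is a polytope by (R1). This proves Theorem \ref{thm:main}.

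For Theorem \ref{thm:qual}, suppose that $X_j\in\MF$ attains $\lambda(C,n_j)$ with $n_j\to\infty$. By Proposition \ref{prop:probe}, the $X_j$ have probes in a fixed ball. Along a subsequence, $W_0(X_j)\subset W+o(1)B$ for a compact set $W$ which is finite in case (i) and countable in case (ii). In case (ii) we use that the set in (L1) has countable closure and that the orthogonal group is compact.

Let $p$ be regular with normal $v$. Translate the frames of Proposition \ref{prop:frame} by $-o_\lambda$ and pass to a limit. By (R2) we obtain a frame in $v^\perp$. Hence $v^\perp$ is spanned by sums of at most $M$ elements of $W$. So $C$ has finitely many regular normals in case (i), and countably many in case (ii). In view of (R1), this contradicts the hypothesis in both cases. \qed

\medskip

{\bf The lattice packing case.}
The lower bounds in Theorem \ref{thm:lattice} follow from \eqref{eq:main} for $\MF(1,5^d)$. For $d=2,3,8,24$ the greatest density of all sphere packings is attained by a lattice $\Lambda$, by Thue's theorem and \cite{hales,via,ckmrv}. Let $\Lambda$ have minimum distance $1$ and $\Delta$ points per unit volume.

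We use a known averaging argument (cf.\ \cite{bhw}). Some translate of $\Lambda$ has at most $\Delta\vol(K_\lambda+B)$ points in $K_\lambda+B$. Replace them by an optimal packing set in $K_\lambda$, and repeat this periodically along a sparse sublattice. The density cannot increase, so $n(\lambda C)\le\Delta\vol(K_\lambda+B)$. Another translate of $\Lambda$ has at least $\Delta\vol K_\lambda$ points in $K_\lambda$. Thus, for every family $\MF$ containing the subsets of translates of $\Lambda$,
\begin{equation}\label{eq:upper}
n(\lambda C)-n_\MF(\lambda C)\le\Delta\big(\vol(K_\lambda+B)-\vol K_\lambda\big)=O(\lambda^{d-1}).
\end{equation}
Since $K_\lambda+B\subset K_{\lambda+1/a}$, we also get $\lambda_\MF(C,n)\le\lambda(C,n)+1/a$. \qed

\section{Extensions}\label{sec:ext}

\emph{Packings in polytopes.}
For a fixed lattice, the exceptions among polytopes are confined to few shapes and few scales.

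\begin{theorem}\label{thm:poly}
Let $\Gamma\subset\R^d$ be a lattice, $\MF=\MF_\Gamma$, and $C$ any convex body.
\begin{enumerate}
\item[(i)] There is a finite union $\Sigma\subset\R$ of arithmetic progressions, possibly empty, with the following property. For each $\delta>0$ there is a $c>0$ such that \eqref{eq:main} holds for all large $\lambda$ with $\dist(\lambda,\Sigma)\ge\delta$.
\item[(ii)] The value $\lambda(C,n)$ is attained in $\MF$ for only $O(m^{1/d})$ integers $n\le m$.
\item[(iii)] It is attained for only finitely many $n$, unless $C$ is similar to one of countably many polytopes determined by $\Gamma$.
\end{enumerate}
\end{theorem}

By Oler's theorem \cite{oler}, the hexagonal lattice attains $\lambda(C,n)$ for the equilateral triangle whenever $n$ is a triangular number. So the bound in (ii) is sharp in the plane, and the exceptional sets in (i) and (iii) cannot be omitted.

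\begin{proof}
By Theorem \ref{thm:main} we may assume that $C=\{x:\langle x,u_i\rangle\le h_i\text{ for all }i\}$, with unit facet normals $u_i$ and $h_i>0$. Then $K_\lambda$ is given by $\langle x,u_i\rangle\le\lambda h_i-\frac12$.

Take $M$ from Proposition \ref{prop:frame} with $R=2|\Gamma\cap2B|$, and $M'$ from Proposition \ref{prop:half} for the set $(\Gamma\cap2B)\setminus\{0\}$. Let $V$ be the finite set of primitive vectors of the dual lattice $\Gamma^*$ which are normal to a hyperplane spanned by vectors of $\Gamma$ of length at most $2\max\{M,M'\}$. Call a tuple $(w_i)$ in $V$ \emph{admissible} if some orthogonal map $Q$ satisfies $Qw_i=|w_i|u_i$ for all $i$.

The $u_i$ satisfy a linear relation with positive coefficients, and the $w_i$ lie in a lattice. So for each admissible tuple we can fix positive integers $k_i$ with $\sum k_iw_i=0$. Let $\Sigma$ be the set of all $\lambda$ such that
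\begin{equation}\label{eq:sigma}
\sum_ik_i|w_i|\big(\lambda h_i-\tfrac12\big)\in\Z
\end{equation}
for some admissible tuple.

(ii) Let $X\subset t+Q\Gamma$ attain $\lambda=\lambda(C,n)$, with $n$ large. Apply Proposition \ref{prop:frame}(ii) at a relative interior point of each facet of $C$. The frames lie in the corresponding facets of $K_\lambda$. Hence there is an admissible tuple with
\begin{equation}\label{eq:exact}
|w_i|\big(\lambda h_i-\tfrac12-\langle t,u_i\rangle\big)\in\Z\quad\text{for all }i.
\end{equation}
Summing with weights $k_i$ gives $\lambda\in\Sigma$. This leaves $O(m^{1/d})$ values of $\lambda$ for $n\le m$.

Each value belongs to a bounded number of such $n$. Indeed, let $P\subset RB\subset\interior K_\lambda$ be a probe for $X$. Every nonempty subset of $X\setminus P$ has a movable point, namely one nearest to $P$. So $\lambda(C,n-(2R+1)^d)<\lambda$ by Proposition \ref{prop:frame}(i).

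(iii) In the situation just considered, $K_\lambda$ is congruent to a polytope whose facet hyperplanes are spanned by points of $\Gamma$. There are countably many of these, and $\lambda C$ arises from $K_\lambda$ by moving each facet outwards by $\frac12$.

(i) If (i) fails, there is an almost optimal sequence $X_j\subset t_j+Q_j\Gamma$ with $\dist(\lambda_j,\Sigma)\ge\delta$ and $Q_j\to Q$. Apply Proposition \ref{prop:limit} with $\gamma=1$ and $W=Q(\Gamma\cap2B)\setminus\{0\}$. We obtain $w_i\in V$ with $Qw_i=|w_i|u_i$. Moreover, at almost every point $p$ of the $i$th facet, every limit has points of arbitrarily small depth. As $\langle x-t_j,Q_jw_i\rangle$ is an integer for $x\in X_j$, the affine functions
\[
\phi_{ij}(p)=\big\langle\lambda_jp-\tfrac12u_i-t_j,\ Q_jw_i\big\rangle
\]
satisfy $\exp(2\pi\sqrt{-1}\,\phi_{ij}(p))\to1$ almost everywhere on that facet.

By the Riemann--Lebesgue lemma, the gradients of the $\phi_{ij}$ along the facet are bounded, and then their only possible accumulation point is $0$. This means $Q_jw_i=|w_i|u_i+o(1/\lambda_j)$. Pick a point $p_i$ of convergence in each facet. Then
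\[
\sum_ik_i|w_i|\big(\lambda_jh_i-\tfrac12\big)=\sum_ik_i\phi_{ij}(p_i)+o(1)
\]
has distance $o(1)$ from $\Z$. By \eqref{eq:sigma}, $\dist(\lambda_j,\Sigma)\to0$, a contradiction.
\end{proof}

\emph{Families of limited complexity.}
The proof of (iii) also shows that a given lc-family attains $\lambda(C,n)$ infinitely often for at most countably many similarity classes of polytopes. Indeed, after an isometry the connected set $Z$ of Proposition \ref{prop:frame} lies in the countable group generated by the set in (L1), and this group replaces $\Gamma$. All examples of lc-families given in \cite{s06} are covered by Theorem \ref{thm:main}. We do not know whether \eqref{eq:main} holds for every lc-family, even for smooth $C$, since Proposition \ref{prop:cones} needs a finite set $W$.

\section{Kepler's assertion}\label{sec:kepler}

A \emph{close packing} of $\R^3$ is a stack of hexagonal layers, each resting in the hollows of the one below. The fcc lattice is one example. Up to isometry, the centers of every close packing lie in the lattice $\Gamma$ generated by
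\[
(1,0,0),\qquad\big(\tfrac12,\tfrac{\sqrt3}6,0\big),\qquad\big(0,0,\sqrt{2/3}\big).
\]
We apply Theorems \ref{thm:main} and \ref{thm:poly}(i) to $\MF_\Gamma$, and \eqref{eq:upper} to the fcc lattice, with $\lambda=1/(2r)$.

\begin{corollary}\label{cor:kepler}
Let $C\subset\R^3$ be any convex body. Let $E(r)$ be the largest number of spheres of radius $r$ which can be packed into $C$, minus the largest number obtainable from a close packing. Then
\[
0<\limsup_{r\to0}r^2E(r)<\infty.
\]
If $C$ is not a polytope, then also $\liminf_{r\to0}r^2E(r)>0$. In that case Kepler's assertion fails for every sufficiently small radius.
\end{corollary}

In \cite[Section 4]{s06} it is conjectured that subsets of the fcc lattice attain $\lambda(C,n)$ infinitely often if all facets of $C$ lie in hexagonal layers of that lattice. In suitable coordinates, the facet normals of such a polytope are among the eight vectors $(\pm1,\pm1,\pm1)/\sqrt3$.

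\begin{corollary}\label{cor:conj}
Let $C\subset\R^3$ be a polytope whose facet normals are among these eight vectors. If subsets of close packings attain $\lambda(C,n)$ for infinitely many $n$, then all facets of $C$ touch a common inscribed ball.
\end{corollary}

\begin{proof}
Let $\lambda=\lambda(C,n)$ be attained, with $n$ large, and take $(w_i)$ as in \eqref{eq:exact}. Inner products in $\Gamma^*$ are rational, and $\langle u_i,u_j\rangle\in\{\pm1,\pm\frac13\}$. So all products $|w_i||w_j|$ are rational. Three independent normals have determinant $\pm4/(3\sqrt3)$, while $\det\Gamma^*=3\sqrt2$. So the product of the three corresponding $|w_i|$ lies in $\sqrt6\,\Q$. It follows that $|w_i|\in\sqrt6\,\Q$ for all $i$, whatever the orientation of the packing.

For a rational vector $\kappa$ with $\sum\kappa_iu_i=0$, put $h(\kappa)=\sum\kappa_ih_i$ and $s(\kappa)=\sum\kappa_i$. By \eqref{eq:exact},
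\begin{equation}\label{eq:six}
\lambda h(\kappa)-\tfrac12s(\kappa)\in\sqrt6\,\Q.
\end{equation}
Fix one such relation $\kappa^0$ with positive entries. Subtracting \eqref{eq:six} for two different values of $\lambda$ shows that $q=h(\kappa)/h(\kappa^0)$ is rational. Applying \eqref{eq:six} to $\kappa-q\kappa^0$ now gives $s(\kappa-q\kappa^0)\in\Q\cap\sqrt6\,\Q=\{0\}$.

Hence $h(\kappa)=r_0s(\kappa)$ for all rational relations $\kappa$, where $r_0=h(\kappa^0)/s(\kappa^0)>0$. The rational relations span all linear relations among the $u_i$. So there is a point $z$ with $h_i-r_0=\langle z,u_i\rangle$ for all $i$, and $z+r_0B$ is the required ball.
\end{proof}

Thus the conjecture fails, for example, for the Archimedean truncated tetrahedron. Up to similarity only six polytopes satisfy the condition of Corollary \ref{cor:conj}. Indeed, boundedness means that no two of the omitted normals are adjacent vertices of the cube, and up to symmetry there are six such sets of vertices. The resulting polytopes are the regular octahedron with regular tetrahedra attached to $0$, $1$, $2$ (in two ways), $3$ or $4$ pairwise nonadjacent facets. The last of these is the regular tetrahedron. For these six containers the conjecture remains open.

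\end{document}
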